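\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fh}{F_{\rm hex}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Failure of Uniformization for the Noncommutative Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the uniformization theorem fails on every irrational noncommutative two-torus, even if one asks only for a conformally flat geometry with the same spectrum. The normalized determinant of the Laplace--Beltrami operator is unbounded above, and it exceeds all conformally flat values at metrics arbitrarily close to a flat one. The Dirac operator of an asymmetric torus can have a kernel of any even dimension. In the positive direction, rescaled asymmetric tori are dense among all positively oriented Dirac operators.

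\medskip\noindent
\emph{Key words:} noncommutative geometry; uniformization; determinant; harmonic spinors

\noindent
\emph{Mathematics Subject Classification:} 58B34; 46L87; 58J52
\end{abstract}

\section{Introduction}

The study of curvature on the noncommutative two-torus $\mathbb T^2_\theta$ began with the Gauss--Bonnet theorem of Connes and Tretkoff \cite{CT} and the computation of the scalar curvature in \cite{CM,FK13}. These works concern a flat geometry rescaled by a Weyl factor. On the classical torus nothing is lost by this restriction, because of the uniformization theorem.

Geometries that are not given in this form appeared soon afterwards. Among them are the Dirac operators of D\k{a}browski and Sitarz \cite{DS13,DS15}, the Riemannian metrics of Rosenberg \cite{Ro} with their Laplace--Beltrami operators \cite{HP}, and the functional metrics of Ghorbanpour and Khalkhali \cite{GK}. The Dirac operator $D_k$ of the \emph{asymmetric torus} of \cite{DS15} quantizes the metric $dx^2+k^{-2}dy^2$, and that paper asks whether, and in which sense, it is conformally flat. The uniformization problem for general metrics is raised in \cite{GK} and in the survey \cite{FK19}, where a negative answer is expected. As far as we know, no obstruction has been proved. The obvious candidate, the value $\zeta(0)$, gives none for asymmetric tori or functional metrics, since the Gauss--Bonnet theorem holds for them \cite{DS15,GK}.

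If an equivalence must preserve the coordinate algebra, the answer is negative for a simple reason (Proposition~\ref{strict}). This says little. When $k$ is a function of the generator $U_2$, a classical change of variable makes $D_k$ flat, although it does not preserve the algebra. One may therefore hope for some wider substitute for diffeomorphisms. Any such substitute should preserve spectra, so the weakest form of uniformization states that \emph{every geometry is isospectral to a conformally flat one}. In the present paper we disprove this statement for every irrational $\theta$, both for Laplacians and for Dirac operators.

For Laplacians the obstruction is the determinant. By the theorems of Connes and Moscovici \cite{CM} and of Osgood, Phillips and Sarnak \cite{OPS}, the flat hexagonal torus maximizes the normalized determinant among all conformally flat geometries. We show that among Riemannian metrics with commuting entries it is not even a local maximum in the $C^\infty$ topology, and that the supremum is infinite (Theorem~\ref{det}).

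For Dirac operators the obstruction is the kernel, which has dimension at most two in the conformally flat case. We show that the kernel of $D_k$ can have any even dimension. More generally, any finite symmetric initial part of the spectrum can be prescribed up to scale, with multiplicities (Theorem~\ref{spinors}).

There is also a positive statement. Every fluctuation of $D_k$ by a one-form with coefficients in the commutant is a norm resolvent limit of asymmetric tori. The approximation is possible in the H\"older norms of exponent less than $1/2$, and impossible above $1/2$ (Theorem~\ref{fluct}). We deduce that every positively oriented Dirac operator is a limit of rescaled asymmetric tori (Theorem~\ref{dense}). So uniformization holds approximately, with the asymmetric tori as models in place of the flat ones.

The determinant is computed from the resolvent at large mass, as in Voros \cite{Vo}. That fast oscillations produce commutators in the limit is known for ordinary differential equations \cite{KJ}, and effective terms created by oscillating potentials in classical Dirac operators are found in \cite{BD}. We also use the laminates of homogenization theory \cite{Ta}. The passage from approximate to exact spectra follows the method of Colin de Verdi\`ere \cite{CdV}. The closest result on Dirac spectra is that of Dahl \cite{Da}, for simple eigenvalues on manifolds of dimension at least three.

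Section~\ref{s2} fixes the notion of conformal flatness. Section~\ref{s3} treats the determinant and is independent of the later sections. Section~\ref{s4} contains the approximation theorems, which are applied to harmonic spinors in Section~\ref{s5}. Conventions and standard facts are collected in Appendix~\ref{app}.

\section{Dirac operator and Laplacian}\label{s2}

On the classical torus every metric becomes a Weyl rescaling of a flat one after a diffeomorphism. Two consequences can be read from spectra. First, the kernel of the Dirac operator has dimension at most two \cite{Hi}. Second, for a Laplacian $\Delta$ with $\Tr e^{-t\Delta}\sim a_0/t$ put
\[
F(\Delta)=\log{\det}'\Delta-\log a_0 ,
\]
where $\det'$ is the zeta regularized product of the nonzero eigenvalues. Then $F(\Delta)\le\Fh$, where $\Fh$ is the value of $F$ on the flat torus of modulus $e^{i\pi/3}$ \cite{OPS}.

We pass to the noncommutative torus. From now on $\theta$ is irrational, $\A$ is the smooth algebra with trace $\ft$ and derivations $\delta_1,\delta_2$, and $H=L^2(\A,\ft)$. Coefficients of operators act on $H$ by left multiplication. The coordinate algebra is the algebra $\mathcal R$ of right multiplications, so that the coefficients lie in its commutant. This is the setting of \cite{DS15} with the two sides exchanged. We write $k>0$ if $k\in\A$ is positive and invertible.

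An operator $P=a\delta_1+b\delta_2+c$ with $a,b,c\in\A$ is elliptic if $a\xi_1+b\xi_2$ is invertible for all real $\xi\ne0$. It defines the self-adjoint Dirac operator
\[
D(P)=\begin{pmatrix}0&P^*\\ P&0\end{pmatrix}.
\]
The \emph{asymmetric torus} is given by
\[
D_k=D(P_k),\qquad P_k=\delta_1+i\big(k\delta_2+\tfrac12\delta_2(k)\big),\qquad k>0 .
\]
We call $P+c$, $c\in\A$, a \emph{fluctuation} of $P$, and $uPv$, with $u,v\in\A$ invertible, a \emph{rescaling} of $P$.

\begin{dfn}
A \emph{conformally flat Dirac operator} is $D\big(u(\delta_1+\tau\delta_2+z)v\big)$, where $\tau\in\C\setminus\R$, $z\in\C$ and $u,v\in\A$ are invertible. A \emph{conformally flat Laplacian} is $h(\delta_1+\bar\tau\delta_2)(\delta_1+\tau\delta_2)h$, where $\im\tau>0$ and $h>0$.
\end{dfn}

This covers the one-sided rescalings of \cite{CT,CM,FK13}, the symmetric rescalings, and all spin structures. Both classical bounds survive.

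\begin{pro}\label{bounds}
A conformally flat Dirac operator has $\dim\ker D\le2$. A conformally flat Laplacian has $F(\Delta)\le\Fh$.
\end{pro}

\begin{proof}
The equation $m+\tau n+z=0$ has at most one integer solution, and rescaling does not change the dimensions of the kernel and cokernel. For the Laplacian, $a_0=\pi\ft(h^{-2})/\im\tau$, and the extremal theorem of \cite{CM} states that
\[
\log{\det}'\Delta\le\log\ft(h^{-2})+\log\big(4\pi^2|\eta(\tau)|^4\big),
\]
with equality for $h=1$. Here $\eta$ is the Dedekind function. By \cite{OPS}, the function $\im\tau\,|\eta(\tau)|^4$ attains its maximum at $e^{i\pi/3}$.
\end{proof}

The question of equivalence as spectral triples is quickly settled.

\begin{pro}\label{strict}
Let $W=W_+\oplus W_-$ be a unitary on $H\oplus H$ with $W\mathcal RW^*=\mathcal R$. Suppose that $W_-P_kW_+^*=u(\delta_1+\tau\delta_2+z)v$, where $u,v$ are bounded invertible operators commuting with $\mathcal R$. Then $k$ is a scalar.
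\end{pro}

\begin{proof}
Let $Y_j$ be right multiplication by $U_j$, and $Y_j'=W_\pm Y_jW_\pm^*\in\mathcal R$. We have $Y_1^*[P_k,Y_1]=1$ and $Y_2^*[P_k,Y_2]=ik$. Hence
\[
W_-W_+^*=ub_1v,\qquad iW_-kW_+^*=ub_2v,\qquad b_j=Y_j'^*[\delta_1+\tau\delta_2,Y_j']\in\mathcal R .
\]
The left-hand sides commute with $\mathcal R$. So $b_1,b_2$ are central in $\mathcal R$, hence scalars, and $ik=b_2/b_1$.
\end{proof}

For elliptic operators we write $P_N\to P$ if $\|(D(P_N)-i)^{-1}-(D(P)-i)^{-1}\|\to0$.

\begin{lem}\label{conv}
{\rm(a)} If $P_N\to P$, then $uP_Nv\to uPv$ for all invertible $u,v\in\A$.

{\rm(b)} Let $W_N\in\A$ tend to $1$ in norm, and let the three coefficients of $P_N\circ W_N$ tend in norm to those of $P$. Then $P_N\to P$. The convergence is uniform over a compact family of operators $P$ if the hypotheses hold uniformly.
\end{lem}

\begin{proof}
Both $(D(P)-i)^{-1}$ and the orthogonal projection onto the graph of $P$ are assembled from the blocks $(1+P^*P)^{-1}$, $(1+PP^*)^{-1}$, $P(1+P^*P)^{-1}$ and the adjoint of the last. So $P_N\to P$ means norm convergence of the graph projections. The graph of $uPv$ is the image of the graph of $P$ under $v^{-1}\oplus u$, which gives (a). In (b), the graph of $P_N$ is the range of $(W_N,P_NW_N)\colon H^1\to H\oplus H$. These maps converge in norm to $G=(1,P)$, which is bounded below. The range projection $G(G^*G)^{-1}G^*$ is continuous in $G$.
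\end{proof}

\section{The determinant}\label{s3}

Put $\mu=\sqrt3/2$. For $s=s^*\in\A$ consider the metric
\[
g_s=dx^2+\mu^{-2}(dy-s\,dx)^2 .
\]
Its entries commute and its determinant is constant. It is a Riemannian metric in the sense of \cite{Ro,HP} and a functional metric in the sense of \cite{GK}. Its Laplace--Beltrami operator is
\[
\Delta_s=\sum_{i,j}\delta_i\,g^{ij}\,\delta_j=(\delta_1+\delta_2\circ s)(\delta_1+s\delta_2)+\mu^2\delta_2^2 .
\]
The kernel is $\C1$, and $a_0=\pi/\mu$ for every $s$. The constant $s=\frac12$ gives the flat hexagonal torus. Our first main result is the following.

\begin{thm}\label{det}
{\rm(a)} Every neighbourhood of $\frac12$ in the $C^\infty$ topology of $\A$ contains an element $s=s^*$ with $F(\Delta_s)>\Fh$. For such $s$, the operator $\Delta_s$ is not isospectral to any conformally flat Laplacian.

{\rm(b)} $\sup_{s=s^*}F(\Delta_s)=+\infty$.
\end{thm}

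We regard functions of $x\in\R/2\pi\Z$ as elements of $\A$ through $U_1=e^{ix}$. Fix an even integer $q\ge2$, an integer $N\ge1$ and $0\le\rho\le1$, and set
\[
s_\ve=\tfrac12+\phi+\ve(Z+Z^*),\qquad \phi(x)=\rho\cos Nx,\qquad Z=U_1^{-q/2}U_2^q .
\]
With $X=\delta_1+s_0\delta_2$ and $\sigma=Z+Z^*$ we have $\Delta_{s_\ve}=L_0+\ve L_1+\ve^2L_2$, where
\[
L_0=X^2+\mu^2\delta_2^2,\qquad L_1=\delta_2\sigma X+X\sigma\delta_2,\qquad L_2=\delta_2\sigma^2\delta_2
\]
are products of operators. Let $\Phi(x)=\rho N^{-1}\sin Nx$. The vectors
\[
e_{m,n}=e^{imx-in\Phi(x)}U_2^n
\]
form an orthonormal basis of $H$, on which $X=m+n/2$ and $\delta_2=n$. Thus $L_0$ has the spectrum of the flat hexagonal torus.

The torus action takes $Z$ to $-Z$ and fixes $U_1$. So $F(\Delta_{s_\ve})$ is even in $\ve$, and it is analytic near $0$ by Lemma~\ref{heat}. We write
\[
F(\Delta_{s_\ve})=\Fh+F_2\,\ve^2+O(\ve^4).
\]

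\subsection{The second variation}

Put $n'=n+q$ and $\omega=-2\pi q\theta$, so that $U_2^qf(x)=f(x+\omega)U_2^q$. Then
\[
|\langle e_{m',n'},Ze_{m,n}\rangle|^2=w_n(d),\qquad d=(m'+n'/2)-(m+n/2),
\]
where $w_n(d)$ is the squared modulus of the $d$-th Fourier coefficient of
\[
G_n(x)=\exp i\big(n'\Phi(x)-n\Phi(x+\omega)\big).
\]
Each $w_n$ is a probability distribution supported on $N\Z$. Its $j$-th moment is the mean of $\overline{G_n}(-i\partial_x)^jG_n$. The case $j=2$ gives
\begin{equation}\label{cheb}
\sum_{d\ne0}w_n(d)\le\frac1{N^2}\sum_dd^2w_n(d)\le\frac{\rho^2(|n|+|n'|)^2}{N^2}.
\end{equation}
As $|n|\to\infty$, the moments of $d/n$ tend to those of the bounded function
\[
\chi(x)=\phi(x)-\phi(x+\omega).
\]
Hence $d/n$ converges in distribution to $\chi$.

Finally, let $Q=-e^{-2\pi\mu}$ and $c_n=(1+Q^n)/(1-Q^n)$, and define
\[
\gamma_n=\frac{2\pi nn'(c_n-c_{n'})}{\mu q}\quad(nn'\ne0),\qquad \gamma_0=\gamma_{-q}=\frac1{\mu^2}.
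\]

\begin{lem}\label{second}
With $\langle r\rangle=(1+\mu^2r^2)^{1/2}$,
\[
F_2=\sum_n\gamma_n\sum_d\frac{\mu^2q^2\,w_n(d)}{d^2+\mu^2q^2}-I(\chi),\qquad
I(\chi)=q^2\int_\R\int_0^{2\pi}\frac{dx\,dr}{\langle r\rangle^3\big(4\langle r\rangle^2+r^2\chi(x)^2\big)} .
\]
\end{lem}

\begin{proof}
For $\lambda>0$ let $\Gamma(\lambda)$ be the coefficient of $\ve^2$ in $\log\det(\Delta_{s_\ve}+\lambda)$. Since the kernel and $a_0$ do not depend on $\ve$, we have $F_2=\Gamma(0^+)$.

The second $\lambda$-derivative of $\log\det(\Delta+\lambda)$ is $-\Tr(\Delta+\lambda)^{-2}$. With $R=(L_0+\lambda)^{-1}$, the resolvent expansion therefore gives
\[
\Gamma''(\lambda)=\Tr\Big(\partial_\lambda^2\big(L_2R-\tfrac12L_1RL_1R\big)\Big).
\]
All terms are of trace class after the differentiation. We evaluate them in the basis $e_{m,n}$, in which the diagonal entries of $L_2$ are $2n^2$. Write
\[
\xi'=\xi+d,\quad M=(\mu^2n^2+\lambda)^{1/2},\quad M'=(\mu^2n'^2+\lambda)^{1/2},\quad E=\xi^2+M^2,\quad E'=\xi'^2+M'^2 .
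\]
Then $\Gamma''=\sum_n\ell_n''$, with locally uniform convergence, where
\begin{gather*}
\ell_n(\lambda)=\sum_dw_n(d)\sum_{\xi\in\Z+n/2}f(\xi),\\
f(\xi)=\frac{n^2}E+\frac{n'^2}{E'}-\frac{(n'\xi+n\xi')^2}{EE'}=\frac{n^2M'^2+n'^2M^2-2nn'\xi\xi'}{EE'} .
\end{gather*}

By residues,
\[
MM'\int_\R\frac{d\xi}{EE'}=\int_\R\frac{\xi\xi'\,d\xi}{EE'}=\frac{\pi(M+M')}{(M+M')^2+d^2},
\]
and consequently
\begin{equation}\label{square}
\int_\R f\,d\xi=\pi MM'\Big(\frac{n'}{M'}-\frac nM\Big)^2\frac{M+M'}{(M+M')^2+d^2},\qquad
\frac{n'}{M'}-\frac nM=\int_n^{n'}\frac{\lambda\,dv}{(\mu^2v^2+\lambda)^{3/2}} .
\end{equation}
Let $M_*=\min(M,M')$ and suppose $M_*\ge\mu$. We apply Poisson summation and shift the contours to $|\im\xi|=M_*/2$. This shows that the sum of $f$ differs from its integral by at most $e^{-\pi M_*}$ times a polynomial in $|n|$ and $\lambda$, uniformly in $d$. For bounded $\lambda$ the integral is $O(|n|^{-5})$. Hence the series $\ell=\sum_n\ell_n$ converges uniformly for bounded $\lambda>0$, and $\Gamma-\ell$ is an affine function of $\lambda$.

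Let $\lambda\to\infty$. The sum of the Poisson errors tends to zero. Put $n=r\sqrt\lambda$. By \eqref{square} and the convergence of $d/n$ in distribution,
\[
\sqrt\lambda\sum_dw_n(d)\int_\R f\,d\xi\ \longrightarrow\ \frac{\pi q^2}{\langle r\rangle^4}\cdot\frac1{2\pi}\int_0^{2\pi}\frac{2\langle r\rangle\,dx}{4\langle r\rangle^2+r^2\chi^2}\qquad(r\ne0),
\]
and the left-hand side is at most $Cq^2\langle r\rangle^{-5}$ for $\lambda\ge q^2$. Dominated convergence gives $\ell(\lambda)\to I(\chi)$.

On the other hand, by Lemma~\ref{heat}(b), $\Gamma(\lambda)=A(\lambda\log\lambda-\lambda)+B\log\lambda+o(1)$ for some constants $A,B$. Since $\Gamma-\ell$ is affine, it follows that $A=B=0$ and $\Gamma=\ell-I(\chi)$.

It remains to find $\ell_n(0^+)$. If $nn'\neq0$, then at $\lambda=0$
\[
f(\xi)=-2nn'\re\frac1{(\xi+i\mu n)(\xi'+i\mu n')}.
\]
Partial fractions and the identity $\cot\big(\pi n(\frac12+i\mu)\big)=-ic_n$ give
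\[
\sum_\xi f(\xi)=-2nn'\re\frac{-i\pi(c_n-c_{n'})}{d+i\mu q}=\gamma_n\frac{\mu^2q^2}{d^2+\mu^2q^2}.
\]
If $n=0$ or $n'=0$, then $f=q^2\lambda/(EE')$. As $\lambda\to0$ only the term $\xi=0$, respectively $\xi'=0$, survives, and it tends to $q^2/(d^2+\mu^2q^2)$.
\end{proof}

\subsection{The classical limit}

For $\rho=0$ the metrics $g_{s_\ve}$ are classical, and their first variation is that of a diffeomorphism. So $F_2$ should vanish. We verify this directly, as the resulting identity is needed below.

Here $w_n$ is concentrated at $d=0$, and $I(0)=2\pi q^2/(3\mu)$. The sequence $c_n$ is odd, and $c_n-1=2Q^n/(1-Q^n)$ for $n>0$. Separating $\operatorname{sgn}n$ from $c_n$ we find
\[
\sum_{nn'\ne0}nn'(c_n-c_{n'})=\frac{q^3-q}3+8q\sum_{n\ge1}\frac{nQ^n}{1-Q^n}=\frac q3\big(q^2-E_2(e^{i\pi/3})\big),
\]
where $E_2$ is the Eisenstein series of weight two. The function $E_2(\tau)-3/(\pi\im\tau)$ transforms as a modular form of weight two, so it vanishes at the elliptic point $e^{i\pi/3}$. Therefore
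\begin{equation}\label{classical}
\sum_n\gamma_n=\frac{2\pi q^2}{3\mu}=I(0).
\end{equation}

\subsection{The sign of the second variation}

\begin{proof}[Proof of Theorem~\ref{det}]
By Lemma~\ref{second} and \eqref{classical},
\[
F_2=\big(I(0)-I(\chi)\big)-\sum_n\gamma_n\sum_{d\ne0}\frac{d^2\,w_n(d)}{d^2+\mu^2q^2}.
\]
The first term is absent when $\theta=0$. Since $|\chi|\le2$, it satisfies
\[
I(0)-I(\chi)\ge q^2\int_\R\frac{r^2\,dr}{16\langle r\rangle^5(\langle r\rangle^2+r^2)}\int_0^{2\pi}\chi^2dx,\qquad
\int_0^{2\pi}\chi^2dx=4\pi\rho^2\sin^2(\pi Nq\theta).
\]
For the second term, note that $|\gamma_n|\le Cq$ when $-q\le n\le0$, and $|\gamma_n|\le Cj^2|Q|^j$ when $n$ is at distance $j\ge1$ from this interval. Thus $\sum_n|\gamma_n|(|n|+|n'|)^2\le Cq^4$. With \eqref{cheb} we obtain absolute constants $c,C>0$ such that
\begin{equation}\label{key}
F_2\ge\rho^2q^2\Big(c\sin^2(\pi Nq\theta)-C\frac{q^2}{N^2}\Big).
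\end{equation}

(a) Take $q=2$. As $\theta$ is irrational, there are arbitrarily large $N$ with $\sin^2(2\pi N\theta)\ge\frac12$. Fix one for which the bracket in \eqref{key} is positive. Then for every $\rho\in(0,1]$ we have $F(\Delta_{s_\ve})>\Fh$ for all sufficiently small $\ve\ne0$. Since $N$ and $q$ are fixed, $s_\ve\to\frac12$ in $C^\infty$ as $\rho,\ve\to0$. The number $F$ depends only on the spectrum, so the last assertion follows from Proposition~\ref{bounds}.

(b) Take $\rho=1$ and $N=Lq$, with a fixed integer $L$ such that $C/L^2\le c/4$. By Weyl's equidistribution theorem there are infinitely many even $q$ with $\sin^2(\pi Lq^2\theta)\ge\frac12$. For these, $F_2\ge cq^2/4$.

The derivatives of $s_\ve$ of order $j$ are $O(q^j)$. So Lemma~\ref{heat} applies to $L_0+\ve L_1+\ve^2L_2$ for complex $|\ve|\le\ve_0$, with $\ve_0$ and all constants independent of $q$. It shows that $F(\Delta_{s_\ve})$ extends holomorphically to this disc and is $O(q^2\log q)$ there. Cauchy's estimates give, for real $|\ve|\le\ve_0/2$,
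\[
F(\Delta_{s_\ve})\ge\Fh+\tfrac14cq^2\ve^2-C'\ve^4q^2\log q .
\]
For $\ve^2=c/(8C'\log q)$ the right-hand side grows like $q^2/\log q$.
\end{proof}

\section{Fluctuations}\label{s4}

In this section $N$ tends to infinity through integers with $\operatorname{dist}(N\theta,\Z)\le1/N$. For $p\in\Z^2$, conjugation by $U_1^{Np_1}U_2^{Np_2}$ is the action of a point of the torus within $O(1/N)$ of the identity. Hence
\begin{equation}\label{central}
\big\|[U_1^{Np_1}U_2^{Np_2},a]\big\|=O(1/N)\qquad\text{for each }a\in\A .
\end{equation}

\subsection{Oscillation lemma}

Fix $k>0$. For $p\in\Z^2\setminus\{0\}$ and $a\in\A$ set
\[
g_p=(p_1+ikp_2)^{-1},\qquad C_p(a)=\tfrac14p_2^2\,(a^*g_pa-ag_pa^*).
\]
In a commutative algebra $C_p$ would vanish.

\begin{lem}\label{osc}
Let $S\subset\Z\times\Z_{>0}$ be finite. For $p\in S$ let $a_p\in\A$ and $V_p=U_1^{Np_1}U_2^{Np_2}$, and put
\[
k_N=k+N^{-1/2}\sum_{p\in S}\big(a_pV_p+V_p^*a_p^*\big).
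\]
Then $\|k_N-k\|_\beta\to0$ for every H\"older exponent $\beta<1/2$, and
\[
P_{k_N}\to P_k+\sum_{p\in S}C_p(a_p).
\]
Both limits are uniform for $(a_p)$ in a bounded subset of a finite-dimensional space.
\end{lem}

\begin{proof}
Let $\kappa=k_N-k$, $V_{-p}=V_p^*$ and $a_{-p}=a_p^*$. Below, $p$ and $r$ run over $S\cup(-S)$. By \eqref{central},
\[
\kappa=N^{-1/2}\sum a_pV_p+O(N^{-3/2}),\qquad \delta_j(\kappa)=N^{1/2}\sum p_ja_pV_p+O(N^{-1/2})
\]
in norm. In particular $\|\kappa\|_\beta=O(N^{\beta-1/2})$. Define
\begin{gather*}
W_N=1+N^{-1/2}\sum_pw_pV_p+N^{-1}\sum_{p+r\ne0}w_{pr}V_pV_r,\\
w_p=-\tfrac i2p_2\,g_pa_p,\qquad w_{pr}=-i\big(r_2+\tfrac12p_2\big)g_{p+r}a_pw_r .
\end{gather*}
By the Leibniz rule,
\[
P_{k_N}\circ W_N=W_N\delta_1+ik_NW_N\delta_2+P_{k_N}(W_N).
\]
The first two coefficients tend to $1$ and $ik$. The third is $P_k(W_N)+i\kappa\delta_2(W_N)+\frac i2\delta_2(\kappa)W_N$. Up to $O(N^{-1/2})$ it equals
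\[
\tfrac i2\delta_2(k)+N^{1/2}\sum_p\big(g_p^{-1}w_p+\tfrac i2p_2a_p\big)V_p
+\sum_{p+r\ne0}g_{p+r}^{-1}w_{pr}V_pV_r+\sum_{p,r}i\big(r_2+\tfrac12p_2\big)a_pw_rV_pV_r .
\]
By the choice of $w_p$ and $w_{pr}$, the sums cancel except for the terms with $p=-r$. These add up to $\frac14\sum_rr_2^2a_r^*g_ra_r=\sum_{p\in S}C_p(a_p)$. Now apply Lemma~\ref{conv}(b).
\end{proof}

For self-adjoint $x,y$ and $p_2>0$ we have
\begin{equation}\label{polar}
C_p(x+iy)=\tfrac i2p_2\big(x(t+ik)^{-1}y-y(t+ik)^{-1}x\big),\qquad t=p_1/p_2 .
\end{equation}
This is real linear in $y$ and homogeneous of degree one in $p$. So for real $\lambda_l$ and positive integers $j_l$,
\begin{equation}\label{comb}
\sum_l\lambda_lC_{p^{(l)}}(x_l+iy_l)=\sum_lC_{j_lp^{(l)}}\big(x_l+i\lambda_ly_l/j_l\big).
\end{equation}
We may choose the $j_l$ so that the frequencies $j_lp^{(l)}$ are distinct. Thus Lemma~\ref{osc} realizes every real linear combination of the elements $C_p(a)$, with amplitudes affine in the coefficients $\lambda_l$.

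\begin{lem}\label{span}
If $k$ is not a scalar, the real span of the elements $C_p(a)$, $p_2>0$, is norm dense in $\A$.
\end{lem}

\begin{proof}
Let $\psi$ be a bounded complex linear functional whose real part vanishes on the span. By the Hahn--Banach theorem it suffices to show that $\psi=0$. For self-adjoint $x,y$ the function
\[
t\mapsto i\psi\big(x(t+ik)^{-1}y-y(t+ik)^{-1}x\big)
\]
is holomorphic near the closed upper half-plane and tends to $0$ at infinity. By \eqref{polar} its real part vanishes on $\mathbb Q$, hence on $\R$. By the maximum principle the function is zero.

The first two terms of its expansion at infinity give $\psi(xy-yx)=0$ and $\psi(xky-ykx)=0$. By bilinearity these hold for all $x,y\in\A$. So both $\psi$ and $\psi(k\,\cdot)$ are traces, and therefore multiples of $\ft$. As $k$ is not a scalar, $\psi=0$.
\end{proof}

\begin{thm}\label{fluct}
Let $k>0$.

{\rm(a)} For every $c\in\A$ there are $k_j>0$ such that $P_{k_j}\to P_k+c$ and $\|k_j-k\|_\beta\to0$ for all $\beta<1/2$.

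{\rm(b)} If $k_j>0$ and $\|k_j-k\|_\beta\to0$ for some $\beta>1/2$, then $P_{k_j}\to P_k$.
\end{thm}

\begin{proof}
(a) For nonscalar $k$ combine Lemmas~\ref{osc}, \ref{span} and \ref{conv}(b) by a diagonal argument. A scalar $k$ is a $C^\infty$ limit of nonscalar ones.

(b) By Plancherel's formula, $\|x\|_{H^{1/2}}^2$ is equivalent to $\|x\|_H^2+\int_{|z|\le1}\|\alpha_zx-x\|_H^2\,|z|^{-3}d^2z$. For $\beta>1/2$ it follows that multiplication by $\kappa=k_j-k$ has norm at most $C\|\kappa\|_\beta$ on $H^{1/2}$. Since $P_{k_j}-P_k=\frac i2(\kappa\delta_2+\delta_2\circ\kappa)$, the difference $B=D_{k_j}-D_k$ has norm at most $C\|\kappa\|_\beta$ from $H^{1/2}$ to $H^{-1/2}$.

By ellipticity, duality and interpolation, $R=(D_k-i)^{-1}$ is bounded from $H^{-1/2}$ to $H^{1/2}$. For $f\in H\oplus H$ the vector $x=(D_{k_j}-i)^{-1}f$ satisfies $x=Rf-RBx$. For small $\|\kappa\|_\beta$ this gives $\|x-Rf\|_{H^{1/2}}\le C\|\kappa\|_\beta\|f\|_H$.
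\end{proof}

\subsection{Approximate uniformization}

Call $P=a\delta_1+b\delta_2+c$ \emph{positively oriented} if $a$ is invertible and the spectrum of $a^{-1}b$ lies in the open upper half-plane. Classically this says that the frame defining $D(P)$ is positively oriented. It holds for the operators of \cite{DS13} whose frame is close in norm to the standard one.

\begin{thm}\label{dense}
Every positively oriented $P$ is a limit of rescaled asymmetric tori $uP_kv$.
\end{thm}

Let $\mathcal D$ be the set of elliptic operators that are such limits. It is closed under limits and, by Lemma~\ref{conv}(a), under rescaling. Call $X=X^*\in\A$ \emph{reachable} if $\delta_1+(X+iY)\delta_2+c\in\mathcal D$ for all $Y>0$ and all $c$. By Theorem~\ref{fluct}(a), $0$ is reachable.

\begin{lem}\label{lam}
Let $X$ be reachable, $t\in\Z$, and let $Y\colon\R/\Z\to\A$ be a smooth loop with $Y(u)>0$. Put $g(u)=(t+X+iY(u))^{-1}$ and $\bar g=\int_0^1g(u)\,du$. Then $\delta_1+(\bar g^{-1}-t)\delta_2+c\in\mathcal D$ for all $c$.
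\end{lem}

\begin{proof}
Let $V=U_1^{Nt}U_2^N$ and $\partial=\delta_1-t\delta_2$, so that $\partial(V)=0$. For a smooth loop $f=\sum f_je^{2\pi iju}$ put $f^{[N]}=\sum f_jV^j$. This substitution commutes with $\partial$. By \eqref{central} it preserves products and adjoints up to $o(1)$ in norm. Moreover $f^{[N]}$ is bounded and tends weakly to $f_0$ as an operator on $H$.

For small $\ve>0$ the loop $Y-2\ve$ is the square of a smooth self-adjoint loop. So $Y_N=\re Y^{[N]}\ge\ve$ for large $N$. Let $g_N=(t+X+iY_N)^{-1}=g^{[N]}+o(1)$. Then $g_N\to\bar g$ weakly, the elements $g_N$ and $\partial(g_N)$ are bounded, and $\im g_N=-g_N^*Y_Ng_N\le-\ve'$ for some $\ve'>0$. Consider
\[
P_N=g_N\big(\delta_1+(X+iY_N)\delta_2\big)+c=\delta_2+g_N\partial+c,\qquad P=\delta_2+\bar g\,\partial+c .
\]
We have $P_N\in\mathcal D$. Since $\im\bar g\le-\ve'$, the element $\bar g$ is invertible and $P$ is elliptic. It suffices to prove $P_N\to P$ and multiply by $\bar g^{-1}$.

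As $\langle\partial x,\delta_2x\rangle$ is real, $\ve'\|\partial x\|^2\le|\langle\partial x,(\delta_2+g_N\partial)x\rangle|$. This gives $\|x\|_{H^1}\le C(\|P_Nx\|+\|x\|)$ uniformly in $N$. The same holds for $P_N^*=\delta_2+g_N^*\partial+\partial(g_N^*)+c^*$.

Let $y_N\to y$ weakly in $H\oplus H$, and let $x_N=(D(P_N)-i)^{-1}y_N$. The sequence $x_N$ is bounded in $H^1$, hence precompact in $H\oplus H$. For smooth $\varphi$ we have $D(P_N)\varphi\to D(P)\varphi$ weakly. Testing against such $\varphi$ shows that every limit point of $x_N$ equals $(D(P)-i)^{-1}y$. Since $(D(P)-i)^{-1}$ is compact, the difference of the two resolvents, applied to any weakly convergent sequence, tends to zero in norm. Hence it tends to zero in operator norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
We first show that if $X$ is reachable and $S>0$, then $X\pm S$ are reachable. Fix $Y>0$ and put $\tau=X+iY$. Let $\psi\ge0$ be a smooth function on $\R$ that is positive exactly on $(0,1)$. For $L>0$ and an integer $t>\|S\|$, the formula $y(u)=L\psi(tuS^{-1})$, $0\le u\le1$, defines a smooth loop in $\A$.

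Put $r=(1+iy)^{-1}$ and $e=1-r$. These are functions of $S$ of norm at most one, and
\[
\int_0^1e\,du=\frac{z_LS}t,\qquad \int_0^1e^*e\,du\le\frac St,\qquad z_L=\int_0^1\frac{iL\psi(v)}{1+iL\psi(v)}\,dv .
\]
By the Cauchy--Schwarz inequality $\int e\tau e\,du=O(1/t)$, so $\int r\tau r\,du=\tau+O(1/t)$. Apply Lemma~\ref{lam} to the loop $Y+ty(u)$. Then
\[
g=\big(t(1+iy)+\tau\big)^{-1}=\frac rt-\frac{r\tau r}{t^2}+O(t^{-3}),\qquad
\bar g=\frac1t-\frac{\tau+z_LS}{t^2}+O(t^{-3}),
\]
and so $\bar g^{-1}-t=\tau+z_LS+O(1/t)$. Let $t\to\infty$ and then $L\to\infty$. Since $z_L\to1$, Lemma~\ref{conv}(b) shows that $X+S$ is reachable. The same loop, with the slope $-t$ in Lemma~\ref{lam}, gives $\tau-\bar z_LS+O(1/t)$ and hence $X-S$.

Thus every self-adjoint element is reachable. Now let $\tau=a^{-1}b$ have spectrum in the upper half-plane. The integral $G=\int_0^\infty(e^{iv\tau})^*e^{iv\tau}dv$ converges in $\A$, and $G>0$ solves Lyapunov's equation $\im(G\tau)=\frac12$. Therefore $G^{1/2}a^{-1}PG^{-1/2}=\delta_1+\tau'\delta_2+c'$ with $\im\tau'=\frac12G^{-1}>0$. This operator belongs to $\mathcal D$, and so does $P$.
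\end{proof}

\section{Harmonic spinors}\label{s5}

We come to the main result on the asymmetric torus.

\begin{thm}\label{spinors}
Let $n\ge1$, $0\le\lambda_1\le\dots\le\lambda_n\le\Lambda$, $\beta<1/2$ and $\ve>0$. There are $k>0$ with $\|k-1\|_\beta<\ve$ and a number $t>0$ such that the eigenvalues of $tD_k$ in $[-\Lambda,\Lambda]$, counted with multiplicity, are exactly $\pm\lambda_1,\dots,\pm\lambda_n$.

In particular $\dim\ker D_k$ takes every even value. When it exceeds two, $D_k$ is not isospectral to any conformally flat Dirac operator, and neither is any rescaling of $D_k$.
\end{thm}

The exponent $1/2$ cannot be raised. By Theorem~\ref{fluct}(b), if $\beta>1/2$ then $\dim\ker D_k\le2$ whenever $\|k-1\|_\beta$ is small enough.

\subsection{A model operator}

Choose a projection $e\in\A$ with $\ft(e)\in\Z+n\theta$. By Appendix~\ref{app}, each of the modules $e\A$ and $(1-e)\A$ is isomorphic to $\mathcal S(\R)\otimes\C^n$ and carries a Hermitian connection given by position and momentum operators. The direct sum is a Hermitian connection on $\A$. It therefore has the form $\nabla_j=\delta_j+B_j$ with $B_j=B_j^*\in\A$, and
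\[
[\nabla_1,\nabla_2]=i\big(b_+e+b_-(1-e)\big),\qquad b_\pm\in\R\setminus\{0\}.
\]
The left-hand side is $\delta_1(B_2)-\delta_2(B_1)+[B_1,B_2]$, which has trace zero. Exchanging $e$ and $1-e$ if necessary, we may assume $b_+>0>b_-$.

Fix a number $\nu>1$ and set
\[
k_0=e+\nu(1-e),\qquad P_0=\nabla_1+ik_0\nabla_2=P_{k_0}+c_0,\qquad c_0\in\A .
\]
Up to scalar factors, $P_0$ is an annihilation operator on $eH$ and a creation operator on $(1-e)H$. So
\[
K_+=\ker P_0\subset e\A,\qquad K_-=\ker P_0^*\subset(1-e)\A
\]
both have dimension $n$. The next lemma is an analogue of the Petri condition for algebraic curves. Its proof uses that the two summands carry different complex structures.

\begin{lem}\label{petri}
Let $(u_j)$ and $(v_i)$ be orthonormal bases of $K_+$ and $K_-$. The map
\[
\A\to M_n(\C),\qquad c\mapsto\big(\langle v_i,cu_j\rangle\big)_{i,j},
\]
is surjective.
\end{lem}

\begin{proof}
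Since $\langle v_i,cu_j\rangle=\ft(c\,u_jv_i^*)$, we must show that the products $u_jv_i^*$ are linearly independent. Suppose that $\sum_ix_iv_i^*=0$ with $x_i\in K_+$.

For $x,w\in\A$ one has $[\nabla_j,xw^*]=(\nabla_jx)w^*-x(\nabla_jw)^*$. For $x\in K_+$ this gives
\[
[\nabla_1+i\nabla_2,\,xw^*]=-x(Tw)^*,\qquad T=\nabla_1-i\nabla_2 .
\]
By induction, $\sum_ix_i(T^mv_i)^*=0$ for all $m\ge0$.

In $L^2(\R)\otimes\C^n$ write $v_i=f_0\otimes\epsilon_i$, where $f_0$ is the Gaussian annihilated by $\nabla_1-i\nu\nabla_2$. Because $\nu\ne1$, the operator $T$ is a combination of this annihilation operator and its adjoint in which the adjoint has a nonzero coefficient. So the vectors $T^mf_0$ have the same span as the Hermite functions. By continuity, $\sum_ix_i(f\otimes\epsilon_i)^*=0$ for every $f\in L^2(\R)$.

In particular $\sum_ix_i(e^{iz\cdot\nabla}v_i)^*=0$ for all $z\in\R^2$. The Dyson series shows that $e^{iz\cdot\nabla}=h_z\alpha_z$, where $h_z$ is a unitary in the norm closure of $\A$. Cancelling $h_z^*$ on the right, we get
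\[
\sum_ix_i\,\alpha_z(v_i^*)=0\qquad\text{for all }z .
\]
Write $v_i^*=\sum_m v_{i,m}U_1^{m_1}U_2^{m_2}$. Taking Fourier coefficients in $z$ gives $\sum_iv_{i,m}x_i=0$ for every $m\in\Z^2$. The vectors $(v_{i,m})_i$ span $\C^n$, since the $v_i^*$ are linearly independent. Hence all $x_i$ vanish.
\end{proof}

\subsection{The spectrum}

\begin{proof}[Proof of Theorem~\ref{spinors}]
Take $\nu$ so close to $1$ that $\|k_0-1\|_\beta<\ve/2$. Let $D_0=D(P_0)$, let $\Pi_0$ be the projection onto its kernel $K_+\oplus K_-$, and let $2\Lambda_0$ be its least positive eigenvalue.

For $D=D(P)$ in a norm resolvent neighbourhood of $D_0$, the spectral projection $\Pi$ of $D$ for $[-\Lambda_0,\Lambda_0]$ is close to $\Pi_0$ and commutes with the grading. Then $J=\Pi\Pi_0(\Pi_0\Pi\Pi_0)^{-1/2}$ is an even isometry from $K_+\oplus K_-$ onto the range of $\Pi$, and
\[
J^*DJ=\begin{pmatrix}0&\mathcal E(P)^*\\ \mathcal E(P)&0\end{pmatrix},\qquad \mathcal E(P)\in M_n(\C).
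\]
The matrix $\mathcal E(P)$ is continuous in $P$. The eigenvalues of $D$ in $[-\Lambda_0,\Lambda_0]$ are its singular values and their negatives.

By Lemma~\ref{petri} there is a linear map $M\mapsto c(M)\in\A$ with $\langle v_i,c(M)u_j\rangle=M_{ij}$. For $P=P_0+c(M)$ the operators $D-D_0$, $J-\Pi_0$ and $DJ$ are $O(\|M\|)$. Hence $J^*D_0J=(J-\Pi_0)^*D_0J=O(\|M\|^2)$, and
\[
\mathcal E\big(P_0+c(M)\big)=M+O(\|M\|^2).
\]
Fix $\rho>0$ so small that on the ball $\mathcal B=\{\|M\|\le\rho\}$ the left-hand side is defined and the error is at most $\rho/4$.

The element $k_0$ is not a scalar. We apply Lemma~\ref{span}, with $k=k_0$, to $c_0$ and to the values of $c$ on a real basis of $M_n(\C)$. By \eqref{comb}, $c_0+c(M)$ is then approximated as closely as we wish, uniformly on $\mathcal B$, by a sum $\sum_{p\in S}C_p(a_p(M))$ with $a_p(M)$ real affine in $M$. Lemmas~\ref{conv}(b) and \ref{osc}, with $N$ large, now give a continuous family $k(M)>0$ such that
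\[
\|k(M)-1\|_\beta<\ve,\qquad \|\mathcal E(P_{k(M)})-M\|\le\rho/2\qquad(M\in\mathcal B).
\]

Choose $t$ so large that $t\Lambda_0>\Lambda$ and that $M_0=t^{-1}\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ has norm at most $\rho/2$. The continuous map $M\mapsto M_0+M-\mathcal E(P_{k(M)})$ takes $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\mathcal E(P_{k(M)})=M_0$. This proves the first assertion. The remaining ones follow from Proposition~\ref{bounds}, because rescaling preserves the dimension of the kernel.
\end{proof}

\section{Final comments}

The question of \cite{DS15} has a negative answer in every sense of equivalence that preserves the spectrum, or merely the dimension of the kernel. The restriction to Weyl rescalings of flat metrics, harmless on the classical torus, leaves out geometries that can be told apart by their spectra. By Theorem~\ref{det} this happens arbitrarily close to a flat metric, and within a class for which the Gauss--Bonnet theorem holds.

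It is conjectured in \cite{DS15} that the class of admissible Dirac operators should include those of \cite{DS13} together with their fluctuations. Theorem~\ref{dense} supports this. Any class that contains the asymmetric tori, and is closed under rescaling and norm resolvent limits, contains all positively oriented operators with coefficients in the commutant.

Some questions remain open. The metrics in Theorem~\ref{det} are not diagonal, and we do not know whether $F$ can exceed $\Fh$ on the metrics $dx^2+k^{-2}dy^2$ themselves. We also do not know whether $D_k$ is isospectral to a conformally flat Dirac operator when $k$ is $C^\infty$ close to $1$. Finally, we have not addressed the classification of complex structures by positive Hochschild cocycles, which is posed in \cite{FK19} as a related problem.

\appendix
\section{Appendix}\label{app}

The algebra $\A$ consists of the series $\sum a_{mn}U_1^mU_2^n$ with rapidly decreasing coefficients, where $U_1,U_2$ are unitaries with $U_1U_2=e^{2\pi i\theta}U_2U_1$. The trace is $\ft(a)=a_{00}$, and $H$ is the completion for $\langle a,b\rangle=\ft(a^*b)$. The norm of $a\in\A$ is its operator norm on $H$. The algebra is closed under holomorphic functional calculus, and under smooth functional calculus of self-adjoint elements. For irrational $\theta$ its centre is $\C$. Every monomial other than $1$ is a multiple of a commutator, so every bounded trace is a multiple of $\ft$.

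The torus acts by $\alpha_z(U_j)=e^{iz_j}U_j$. The generators $\delta_j$ of this action satisfy $\delta_j(U_l)=\delta_{jl}U_l$ and $\delta_j(a^*)=-\delta_j(a)^*$, and they are self-adjoint on $H$. They define the Sobolev spaces $H^r$. The H\"older norms, for $0<\beta\le1$, are
\[
\|a\|_\beta=\|a\|+\sup_{z\ne0}|z|^{-\beta}\|\alpha_z(a)-a\| .
\]
A first order elliptic operator $P$ is closed on $H^1$, and $D(P)$ has compact resolvent and smooth eigenvectors \cite{Co,HLP}.

Every number in $(\Z+\theta\Z)\cap(0,1)$ is the trace of a projection $e\in\A$ \cite{Ri81}. Suppose $\ft(e)\in\Z+n\theta$ with $n\ne0$. Then the Hermitian right module $e\A$ is isomorphic to a Heisenberg module $\mathcal S(\R)\otimes\C^{|n|}$, with completion $eH\cong L^2(\R)\otimes\C^{|n|}$. It has a Hermitian connection whose components $\nabla_1,\nabla_2$ are nonzero real multiples of the position and momentum operators, in some order \cite{Co,Ri83,CR}. Here being a connection means that $\nabla_j(xa)=(\nabla_jx)a+x\delta_j(a)$.

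The heat expansion below comes from the standard parametrix construction \cite{Co,CT,LM}. We include the argument because we need the dependence of the constants on a frequency $q$.

\begin{lem}\label{heat}
Let $q\ge2$ and $\Delta=\sum\delta_ih^{ij}\delta_j$, where $h\in M_2(\A)$ satisfies $\re h\ge c>0$ and $\|\delta_1^a\delta_2^b(h)\|\le C_{a,b}\,q^{a+b}$ for all $a,b\ge0$.

{\rm(a)} With constants depending only on $c$ and the $C_{a,b}$,
\[
\Tr e^{-t\Delta}=\frac{a_0}t+a_2+O(q^4t)\quad(0<t\le q^{-2}),\qquad a_0=O(1),\quad a_2=O(q^2),
\]
and $\log\det'\Delta=O(q^2\log q)$.

{\rm(b)} For fixed $q$, as $\lambda\to+\infty$,
\[
\log\det(\Delta+\lambda)=-a_0(\lambda\log\lambda-\lambda)+a_2\log\lambda+O(1/\lambda).
\]

If $h$ depends holomorphically on a parameter, so do $a_0$, $a_2$ and the logarithms of the determinants, and {\rm(b)} may be differentiated in the parameter.
\end{lem}

\begin{proof}
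For a symbol $b$ let $\operatorname{Op}(b)U^m=b(m)U^m$, $m\in\Z^2$. This operator has trace $\sum_m\ft(b(m))$ and trace norm at most $\sum_m\|b(m)\|$.

The numerical ranges of $\Delta$ and of its principal symbol $h(\xi)$ lie in a fixed sector around $\R_+$ of half-angle less than $\pi/2$. Let $z$ lie outside a slightly larger sector, with $|z|\ge q^2$. The usual recursion, starting from $b_0=(h(\xi)-z)^{-1}$, gives
\[
(\Delta-z)\operatorname{Op}(b_0+\dots+b_3)=1+\operatorname{Op}(r),\qquad \|r(\xi)\|\le Cq^4\big(|\xi|^2+|z|\big)^{-2}.
\]
Here $b_j$ contains exactly $j$ derivatives of $h$, is homogeneous of degree $-2-j$ in $(\xi,z^{1/2})$, and has the parity of $j$ in $\xi$. The error in the resolvent has trace norm $O(q^4|z|^{-2})$. We integrate against $e^{-tz}$ along a contour with $|z|\ge1/t$, so the error contributes $O(q^4t)$. The terms $b_1,b_3$ contribute zero by parity. By Poisson summation $b_0$ and $b_2$ contribute $a_0/t+a_2+O(q^2t)$, with $a_0=\int\ft(e^{-h(\xi)})\,d\xi$ and $a_2=O(q^2)$.

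The orthogonal complement of $1$ is invariant under $\Delta$, and on it the semigroup decays exponentially. Sectoriality of the form gives $\|(1+t\delta_1^2+t\delta_2^2)^{1/2}e^{-t\Delta}\|\le C$. So on this complement the Schatten norms satisfy
\[
\|e^{-4t\Delta}\|_{\mathcal L^1}\le\|e^{-t\Delta}\|_{\mathcal L^4}^4\le C\sum_{m\ne0}(1+t|m|^2)^{-2}\le C/t .
\]
Splitting the Mellin transform of the heat trace at $t=q^{-2}$, we obtain
\[
\log{\det}'\Delta=(a_2-1)\log q^2+O(q^2),
\]
which completes (a). Inserting $e^{-t\lambda}$ in the Mellin transform gives (b). All the estimates are locally uniform in a holomorphic parameter, so the last assertion follows from Cauchy's formula.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BD} Bal G., Dang T., Topological Anderson insulators by homogenization theory, arXiv:2311.15678.

\bibitem{CdV} Colin de Verdi\`ere Y., Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{20} (1987), 599--615.

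\bibitem{Co} Connes A., $C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle, \emph{C.~R. Acad. Sci. Paris S\'er.~A} \textbf{290} (1980), 599--604.

\bibitem{CM} Connes A., Moscovici H., Modular curvature for noncommutative two-tori, \emph{J.~Amer. Math. Soc.} \textbf{27} (2014), 639--684, arXiv:1110.3500.

\bibitem{CR} Connes A., Rieffel M.A., Yang--Mills for noncommutative two-tori, \emph{Contemp. Math.} \textbf{62} (1987), 237--266.

\bibitem{CT} Connes A., Tretkoff P., The Gauss--Bonnet theorem for the noncommutative two torus, in Noncommutative Geometry, Arithmetic, and Related Topics, Johns Hopkins University Press, 2011, 141--158, arXiv:0910.0188.

\bibitem{DS13} D\k{a}browski L., Sitarz A., Curved noncommutative torus and Gauss--Bonnet, \emph{J.~Math. Phys.} \textbf{54} (2013), 013518, arXiv:1204.0420.

\bibitem{DS15} D\k{a}browski L., Sitarz A., An asymmetric noncommutative torus, \emph{SIGMA} \textbf{11} (2015), 075, arXiv:1406.4645.

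\bibitem{Da} Dahl M., Prescribing eigenvalues of the Dirac operator, \emph{Manuscripta Math.} \textbf{118} (2005), 191--199, arXiv:math/0311172.

\bibitem{FK13} Fathizadeh F., Khalkhali M., Scalar curvature for the noncommutative two torus, \emph{J.~Noncommut. Geom.} \textbf{7} (2013), 1145--1183, arXiv:1110.3511.

\bibitem{FK19} Fathizadeh F., Khalkhali M., Curvature in noncommutative geometry, arXiv:1901.07438.

\bibitem{GK} Ghorbanpour A., Khalkhali M., Spectral geometry of functional metrics on noncommutative tori, arXiv:1811.04004.

\bibitem{HLP} Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori, I and II, \emph{Internat. J.~Math.} \textbf{30} (2019).

\bibitem{HP} Ha H., Ponge R., Laplace--Beltrami operators on noncommutative tori, \emph{J.~Geom. Phys.} \textbf{150} (2020), 103594, arXiv:1905.09048.

\bibitem{Hi} Hitchin N., Harmonic spinors, \emph{Adv. Math.} \textbf{14} (1974), 1--55.

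\bibitem{KJ} Kurzweil J., Jarn\'{\i}k J., Limit processes in ordinary differential equations, \emph{Z.~Angew. Math. Phys.} \textbf{38} (1987), 241--256.

\bibitem{LM} Lesch M., Moscovici H., Modular curvature and Morita equivalence, \emph{Geom. Funct. Anal.} \textbf{26} (2016), 818--873.

\bibitem{OPS} Osgood B., Phillips R., Sarnak P., Extremals of determinants of Laplacians, \emph{J.~Funct. Anal.} \textbf{80} (1988), 148--211.

\bibitem{Ri81} Rieffel M.A., $C^*$-algebras associated with irrational rotations, \emph{Pacific J.~Math.} \textbf{93} (1981), 415--429.

\bibitem{Ri83} Rieffel M.A., The cancellation theorem for projective modules over irrational rotation $C^*$-algebras, \emph{Proc. London Math. Soc.} \textbf{47} (1983), 285--302.

\bibitem{Ro} Rosenberg J., Levi-Civita's theorem for noncommutative tori, \emph{SIGMA} \textbf{9} (2013), 071.

\bibitem{Ta} Tartar L., The general theory of homogenization, Springer, Berlin, 2009.

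\bibitem{Vo} Voros A., Spectral functions, special functions and the Selberg zeta function, \emph{Comm. Math. Phys.} \textbf{110} (1987), 439--465.

\end{thebibliography}

\end{document}
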